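# Solving Laplacian Systems Deterministically in a Constant Number of Congested Clique Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic congested clique algorithm that solves a Laplacian system with weights in $[1,U]$ to precision $\epsilon$ in $O(1+\log(U/\epsilon)/\log n)$ rounds. For polynomial weights and inverse-polynomial precision, this is $O(1)$ rounds. The previous bounds in that regime were $n^{o(1)}$ rounds deterministically and $\operatorname{polylog} n$ rounds with randomization.

## 1. Introduction

In the congested clique, $n$ nodes communicate in rounds. In each round, every node may send one $O(\log n)$-bit *word* to every other node. Local computation is free.

The input is a weighted graph on the nodes, with Laplacian $L$, and a vector $b$. Node $v$ knows its incident edges and $b_v$. An *$\epsilon$-solution* is a vector $x$ with $\|x-L^\dagger b\|_L\le\epsilon\|L^\dagger b\|_L$, where $\|x\|_L^2=x^TLx$.

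**Previous results.** Forster and de Vos [FdV23, Theorem 1.1] gave a deterministic algorithm taking $n^{o(1)}\log(U/\epsilon)$ rounds. Their overhead is $\exp(O(\sqrt{\log n\log\log n}))$. Earlier they gave a randomized algorithm taking $\operatorname{polylog}(nU/\epsilon)$ rounds, which also works in the broadcast model [FdV22]. To our knowledge, these are the best known bounds. Both algorithms first build a preconditioner and then perform $\Omega(\log(1/\epsilon))$ sequential iterations.

**Theorem 1.** *Let the edge weights be reals in $[1,U]$. Let $b\in\operatorname{range}(L)$ be scaled so that $1\le\|b\|_\infty\le U$, and let $0<\epsilon\le1/2$. There is a deterministic congested clique algorithm that makes an $\epsilon$-solution known to every node in*
$$O\!\left(1+\frac{\log(U/\epsilon)}{\log n}\right)$$
*rounds.*

The bound accounts for numerical precision. When $U\le\operatorname{poly}(n/\epsilon)$, it is optimal among algorithms in which every node outputs the solution, even randomized ones (Proposition 11). We do not optimize constants.

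**Outline.** We represent matrices as averages of many simple matrices and process all members of such a family in parallel.

- Section 3 writes a graph as an exact average of sparse graphs, each spectrally at most $\operatorname{polylog} n$ times the original.
- Sections 4 and 5 build a similar family for an approximate inverse, with error $O(1/\log n)$. Its members are made of factors of only $O(n/\log n)$ words.
- Section 6 performs $\Theta(\log n/\log\log n)$ Richardson iterations at once. It expands them into products of such factors, each of which fits on one node.
- Section 7 handles arbitrary $U$ and $\epsilon$.

**Credit.** We use the following existing ideas.

- Lemma 2 is Korhonen's scheme [Kor16], with spectral sparsifiers in place of spanning forests.
- Shrinking the vertex set separately in each degree class is modelled on Nowicki's connectivity algorithm [Now21].
- Section 4 uses tree preconditioning (see [ST04]), the random-walk view of Schur complements [DGGP19], and absolute row sums of transfer currents [SRS18].
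- The bias of averaged inverses is studied in [DM19].
- The expansion in Section 6 follows derandomized squaring [RV05] and error reduction for pseudodistributions [BCG18, CL20, AKM+20].
- Assigning tuples of blocks to nodes goes back to [DLP12].

## 2. Preliminaries

### Notation

We assume that $n$ exceeds a suitable constant; otherwise we simulate extra isolated nodes. The notation $\tilde O$ hides factors $\log^{O(1)}n$. Throughout, $\eta=1/\log n$.

We identify a graph $G$ with its Laplacian and write $G(x)=\sum_{uv}w_{uv}(x_u-x_v)^2$. The weighted degree of $v$ is $d_v$. Loops are ignored, and parallel edges are merged when convenient.

A *network* is a connected graph with a distinguished ground vertex at which all vectors vanish. We delete the ground's row and column, so a network is a positive definite matrix. For a set $S$ containing the ground, the Schur complement is defined by
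$$\operatorname{Sc}(G,S)(z)=\min\{G(x):x_S=z\}.$$
It is a network on $S$, and its inverse is $(G^{-1})_{SS}$.

We write $A\approx_\xi B$ if $e^{-\xi}B\preceq A\preceq e^\xi B$. For positive definite $A$, put $|B|_A=\|A^{1/2}BA^{1/2}\|$.

A number is *tame* if it is a binary fixed-point number with $O(\log n)$ digits. Until Section 7, all graphs have $O(n)$ vertices and tame weights. Arithmetic is exact except where rounding is mentioned.

### Implementation

By Lenzen's routing and sorting theorems [Len13], each of the following *basic steps* takes $O(1)$ deterministic rounds on $O(n^2)$ words in total:

- sorting, prefix sums, and summing records with equal keys;
- copying records to all records that request them;
- running independent local jobs, each with $O(n)$ words of input and output.

For sums and copying, sort by key and let each node announce a summary of its first and last group. Jobs are packed onto nodes by prefix sums.

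Fix a constant $\delta>0$. A quantity is *small* if it is at most $n^{O(\delta)}$, where the constant in the exponent is independent of $\delta$. In particular, $n^{o(1)}$ is small. A computation is *fast* if it consists of $O(1)$ basic steps on $n^{1+O(\delta)}$ words.

A small number of fast computations run in parallel is again fast. We nest computations in this way only to a depth that is an absolute constant. So for sufficiently small $\delta$, every fast computation below takes $O(1)$ rounds. Parameters are always chosen from a priori bounds, so parallel instances produce families of equal size.

We also use the following primitive.

**(Sum)** Suppose each node holds a real vector of length $O(n)$, and the sum of these vectors has norm at most $n^{O(1)}$. For any constant $p$, all nodes can learn the sum to within $n^{-p}$ in $O(1)$ rounds.

The summands may be huge. Each node scales its entries by a sufficiently large $n^{O(1)}$, rounds them to integers, and reduces them modulo a still larger $n^{O(1)}$. Each coordinate is added up at one node and broadcast. The bound on the sum determines it from its residue.

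### Standard facts

**(F1) Sparsifiers** [BSS12]. For $0<\xi\le1/2$, every graph $G$ on $N$ vertices has a reweighted subgraph $G'\approx_\xi G$ with $O(N/\xi^2)$ edges. If $G$ is tame and $\xi\ge n^{-O(1)}$, we may round $G'$ to be tame.

**(F2) Expander decomposition** [KVV04]. The vertices of a tame graph can be partitioned into clusters so that at most a quarter of the edge weight runs between clusters, and every cluster $C$ satisfies
$$\min_{z\in\mathbb R}\sum_{v\in C}d_C(v)(x_v-z)^2\le O(\log^2n)\,G[C](x)\qquad\text{for all }x. \tag{1}$$
Here $d_C$ is the weighted degree in $G[C]$. To obtain the partition, repeatedly remove cuts of conductance below $c/\log n$ for a small constant $c$, charging the side of smaller volume. Cheeger's inequality then gives (1).

Repeating this on the inter-cluster edges partitions the *edges* into subgraphs that satisfy (1). We call them *pieces*. Each vertex lies in $O(\log n)$ pieces.

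**(F3) Expanders** (see [HLW06]). Let $\Omega$ be a finite set, and let $J$ be the $\Omega\times\Omega$ matrix with all entries $1/|\Omega|$. For $0<\lambda\le1/2$, there is a symmetric doubly stochastic $W$ with $\|W-J\|\le\lambda$ whose entries are multiples of $1/r$, for a power of two $r=\lambda^{-O(1)}$.

**(F4) Almost pairwise independence.** Let $q$ be prime. Give each of $m$ items a probability $\pi_e$ that is a positive multiple of $1/q$. There is a rule for selecting items, with $q^3$ equally likely seeds, such that for $e\ne f$,
$$\Pr[e\text{ selected}]=\pi_e,\qquad \Pr[f\text{ selected}\mid e\text{ selected}]\le\pi_f+(\log m)/q.$$
Indeed, name the items by distinct polynomials $g_e$ over $\mathbb F_q$ of degree at most $\log m$. On seed $(a,a',t)$, select $e$ if $ag_e(t)+a'\in\{0,\dots,\pi_eq-1\}$. Conditional on any $t$ with $g_e(t)\ne g_f(t)$, the two selections are independent.

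### Two tools

**Lemma 2.** *Let $G$ have $N$ vertices and at most $m$ edges, where $n\le m=O(n^2)$. Let $n^{-O(1)}\le\xi\le1/2$. In $O(1)$ basic steps on $O(m)$ words, one can compute $G'\approx_\xi G$ with $O(\xi^{-2}N\sqrt{m/n})$ edges.*

*Proof.* Put $g=\lceil\sqrt{m/n}\rceil$. If $g>N$, merging parallel edges suffices. Otherwise, split the vertices into $g$ groups of size $O(N/g)$. For each pair of groups, including equal pairs, split the edges between them into chunks of at most $n$ edges. There are at most $m/n+g^2\le2g^2$ chunks, each on $O(N/g)$ vertices. Apply (F1) to each chunk and add the results. ∎

**Lemma 3.** *Suppose we are given $n^{1+O(\delta)}$ items with tame weights $w_e>0$, and $B$ sets of items called buckets. Suppose each item lies in at most four buckets. A fast computation produces a small family of tame nonnegative weight vectors whose average is exactly $w$. Each member $w'$ has $O(n+B)$ nonzero entries and satisfies $w'(\beta)=O(w(\beta))$ for every bucket $\beta$.*

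*Proof.* Let $m\ge n$ bound the number of items, and choose a small prime $q\ge(m/n)\log m$. Let $\pi_e$ be
$$\min\Big\{1,\ \frac nm+\sum_{\beta\ni e}\frac{w_e}{w(\beta)}\Big\},$$
rounded up to a multiple of $1/q$. Then $\sum_e\pi_e\le2n+B$. Select items by (F4). Conditional on selecting $e$, any other item $f$ is selected with probability at most $2\pi_f$.

The *load* of a bucket is the sum of $w_f\lfloor1/\pi_f\rfloor$ over its selected items. Conditional on selecting $e$, each bucket $\beta\ni e$ has expected load at most $w_e/\pi_e+2w(\beta)\le3w(\beta)$. Under the same conditioning, the expected number of selected items is at most $5(n+B)$.

A selected item *survives* if each of its buckets $\beta$ has load at most $30w(\beta)$ and at most $50(n+B)$ items are selected in total. Markov's inequality and a union bound over five events show that $e$ survives on at least $\pi_eq^3/2$ seeds.

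Enumerate all seeds. For each $e$, divide the number $q^3$ as evenly as possible into integer multipliers, one for each seed on which $e$ survives. On such a seed, give $e$ weight $w_e$ times its multiplier. On other seeds, give it weight zero. Its average weight is then $w_e$. Each multiplier is at most $\lceil2/\pi_e\rceil\le6\lfloor1/\pi_e\rfloor$, so $w'(\beta)\le180w(\beta)$. ∎

## 3. A graph as an average of sparse graphs

We first show that vertices of high degree can be attached, at low energy cost, to a much smaller set of new vertices.

Call a bipartite graph with left side $X$ and right side $Y$ *$s$-spread* if every $u\in X$ has $d_u>0$ and $w_{uv}\le d_u/s$ for all $v$.

**Lemma 4.** *Let $B$ be an $s$-spread graph on $(X,Y)$. There are a map $\sigma:X\to X'$ and an $(s/2)$-spread graph $B'$ on $(X',Y)$ with the following properties.*

1. *$|X'|=O(|Y|\log n/s)$, and $B'$ has $O(|Y|\log n)$ edges.*
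2. *The degree $d'_a$ of each $a\in X'$ is at least $\sum_{\sigma(u)=a}d_u$.*
3. *Every $x\in\mathbb R^{X\cup Y}$ extends to $X'$ so that*
$$\sum_{u\in X}d_u(x_u-x_{\sigma(u)})^2+B'(x)\le \tilde O(1)\,B(x).$$

*Proof.* Apply (F2). Call $u\in X$ *captured* if $d_C(u)\ge d_u/2$, where $C$ is its cluster. Captured vertices carry at least half of the total edge weight.

For each cluster $C$ containing a captured vertex, create a vertex $a$ and map the captured vertices of $C$ to it. Join $a$ to each $v\in C\cap Y$ with weight
$$w'_{av}=2\sum_{\sigma(u)=a}w_{uv}.$$
This gives property 2, and hence $w'_{av}\le2d'_a/s$. Since $B$ is $s$-spread, such a cluster has $|C\cap Y|\ge s/2$. We have therefore created at most $2|Y|/s$ vertices and $|Y|$ edges.

Set $x_a$ to the minimizer in (1). The terms in property 3 that involve $a$ sum to at most
$$2\sum_{v\in C}d_C(v)(x_v-x_a)^2\le O(\log^2n)\,B[C](x).$$

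Delete the captured vertices and repeat. The total weight halves each time, so there are $O(\log n)$ repetitions. ∎

**Lemma 5.** *Let $G_0$ be a simple unweighted graph on $V$ with $n^{1+O(\delta)}$ edges, and let $d\ge\log^{20}n$ be a small integer. Let $E'$ be a set of $O(nd)$ edges whose endpoints all have degree at least $d$ in $G_0$.*

*A fast computation produces a set $\Gamma$ of $O(nd^{-2/3}\log n)$ new vertices, called hubs. It also assigns a hub $a(e,u)$ to each $e\in E'$ and each endpoint $u$ of $e$. There are only $O(n)$ distinct pairs $(u,a(e,u))$, and every $x\in\mathbb R^V$ extends to $\Gamma$ so that*
$$\sum_{e\in E'}\sum_{u\in e}(x_u-x_{a(e,u)})^2\le\tilde O(1)\,G_0(x). \tag{2}$$

*Proof.* Each endpoint $u$ chooses $k_u=\max\{d,\deg_{E'}(u)\}$ of its edges in $G_0$. Then $\sum_u k_u=O(nd)$.

Put $g=\lceil d^{1/3}\rceil$ and $s=d/(2g)$. Split $V$ into groups $Y_1,\dots,Y_g$ of size $O(n/g)$. Define a bipartite graph $B_j$ with right side $Y_j$ as follows. If $u$ chose at least $s$ edges into $Y_j$, put a copy of $u$ on the left, with those edges.

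Each $B_j$ is $s$-spread. The copies of $u$ have total degree at least $k_u-gs\ge k_u/2$. If each copy of $u$ is given the value $x_u$, then $\sum_jB_j(x)\le2G_0(x)$.

*Creating hubs.* Treat all $j$ in parallel. A *pass* on a bipartite graph with $m'$ edges splits its left vertices into at most $\lceil m'/n\rceil$ chunks of $O(n)$ edges each. It applies Lemma 4 locally to each chunk and takes the union of the results.

Each chunk returns $O(n\log n/g)=O(nd^{-17/60})$ edges. Since $B_j$ starts with $O(nd)$ edges, four passes reduce it to a single chunk. A fifth pass leaves
$$O(|Y_j|\log n/s)=O(n\log n/d)$$
left vertices. Taken over all $j$, these form $\Gamma$.

Let $B$ be the graph on $(V,\Gamma)$ that joins $u$ to the final image of each of its copies, with weight equal to that copy's original degree. Properties 2 and 3, and Cauchy–Schwarz along the five maps, give an extension of $x$ with $B(x)\le\tilde O(1)G_0(x)$.

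*Assigning hubs.* Each $u$ has at most $g$ neighbours in $B$. So the edges of $B$ incident to a group $Y_j$ number $O(n)$, and they span $O(n/g)+|\Gamma|=O(n/g)$ vertices. Apply (F1) with $\xi=1/2$ to each of these $g$ edge sets.

The union $B^*$ has $O(n)$ edges and satisfies $B/2\preceq B^*\preceq2B$. In particular, $u$ has weighted degree at least $k_u/4$ in $B^*$. Therefore
$$\sum_a\lfloor8w^*_{ua}\rfloor\ge2k_u-g\ge k_u.$$
We can thus assign the edges of $E'$ at $u$ to hubs so that hub $a$ receives at most $8w^*_{ua}$ of them. The left side of (2) is then at most $8B^*(x)$. ∎

**Proposition 6.** *Given a network $G$ on $V$ with $n^{1+O(\delta)}$ edges, a fast computation produces the following, for some $\kappa=\tilde O(1)$.*

- *(a) A small family of graphs $G_\omega$ on $V$, each with $\tilde O(n)$ edges, such that $\operatorname{avg}_\omega G_\omega=G$ and $G_\omega\preceq\kappa G$.*
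- *(b) A network $M$ with $\tilde O(n)$ edges, on $V$ and at most $n/\log^4n$ new vertices, such that $G\preceq\operatorname{Sc}(M,V)\preceq\kappa G$.*

*Proof.* Merge parallel edges and divide the edges into $O(\log n)$ dyadic weight ranges. Choose a small power of two $d_{\max}\ge|E(G)|/n$.

Let $G_0$ be the unweighted graph of one range. Give each of its edges the class $d$, where $d$ is the largest power of two not exceeding $d_{\max}$ or either endpoint's degree in $G_0$. Class $d$ has $O(nd)$ edges. Over all ranges there are $O(\log^2n)$ classes.

The classes with $d<\log^{20}n$ contain $\tilde O(n)$ edges in total. Put these edges unchanged into $M$ and into every $G_\omega$. To each other class $E'$, apply Lemma 5 with its own set of hubs, and discard unused hubs. The total number of hubs is $O(n\log^{3-40/3}n)\le n/\log^4n$.

For weights $w'$ on $E'$, define the *spoke graph* and the *core graph* by
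$$\operatorname{Sp}_{w'}(x)=\sum_{e}w'_e\sum_{u\in e}(x_u-x_{a(e,u)})^2,\qquad
\operatorname{Co}_{w'}(x)=\sum_{e=uv}w'_e(x_{a(e,u)}-x_{a(e,v)})^2.$$
For every extension of $x$ to the hubs, Cauchy–Schwarz gives
$$\sum_{e=uv\in E'}w'_e(x_u-x_v)^2\le3\operatorname{Sp}_{w'}(x)+3\operatorname{Co}_{w'}(x). \tag{3}$$
For the original weights $w$, it also gives $\operatorname{Co}_w(x)\le3\operatorname{Sp}_w(x)+3G(x)$. So the extension in (2) satisfies
$$\operatorname{Sp}_w(x)+\operatorname{Co}_w(x)\le\tilde O(1)\,G(x). \tag{4}$$

*Part (b).* Lemma 2 gives $\operatorname{Co}'\approx_{1/2}\operatorname{Co}_w$ with $O(|\Gamma|\sqrt d)=O(n)$ edges. The spoke graph also has $O(n)$ edges. For each class, add $3\operatorname{Sp}_w+6\operatorname{Co}'$ to $M$. The lower bound on $\operatorname{Sc}(M,V)$ follows from (3), and the upper bound from (4).

*Part (a).* Consider the following operation on a weighting $w'$ of $E'$ with $m'$ nonzero entries. Split those edges into chunks of $n$. Using (F2), partition the core multigraph of each chunk into pieces. Then apply Lemma 3 with two kinds of buckets:

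- for each pair $(u,a)$ in use, the edges $e$ with $a(e,u)=a$;
- for each piece and each of its vertices, the edges of the piece at that vertex.

Each edge lies in at most four buckets. The number of buckets is
$$O\big(n+\lceil m'/n\rceil\,|\Gamma|\log n\big)=O(n+m'/\sqrt d).$$

Every resulting weighting $w''$ has $\operatorname{Sp}_{w''}\preceq O(1)\operatorname{Sp}_{w'}$. Within each piece, the weighted degrees grow by a factor $O(1)$. Combining (1) with $(x_a-x_{a'})^2\le2(x_a-z)^2+2(x_{a'}-z)^2$ therefore gives $\operatorname{Co}_{w''}\preceq O(\log^2n)\operatorname{Co}_{w'}$.

Apply the operation to $w$, and then again to every resulting weighting. We obtain a small family with average $w$ whose members have $O(n)$ edges. By (3) and (4), each member is at most $\tilde O(1)G$. Finally, add up the members with the same index across all classes. ∎

This reduces approximate inversion to the case of sparse networks.

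**Lemma 7.** *For $G$ as in Proposition 6, a fast computation produces a small family of networks $H_\omega$. Each has $\tilde O(n)$ edges, and its vertex set is $V$ together with at most $n/\log^4n$ new vertices. They satisfy*
$$(H_\omega^{-1})_{VV}\preceq\tilde O(1)\,G^{-1},\qquad \operatorname{avg}_\omega(H_\omega^{-1})_{VV}\approx_{2\eta}G^{-1}.$$

*Proof.* Apply Proposition 6, taking $\kappa\ge2$. Let $\theta\in[\eta/(2\kappa),\eta/\kappa]$ be a power of two. Take $W$ from (F3) with $\lambda=\theta/\kappa$, and set
$$H_\omega=\theta M+\sum_{\omega'}W_{\omega\omega'}G_{\omega'}.$$
Since $W$ has $\tilde O(1)$ nonzero entries per row, $H_\omega$ has $\tilde O(n)$ edges.

Put $A_\omega=\operatorname{Sc}(H_\omega,V)$. The new vertices occur only in $M$, so
$$A_\omega=\theta\operatorname{Sc}(M,V)+\sum_{\omega'}W_{\omega\omega'}G_{\omega'}\succeq\theta G.$$
This proves the first claim. The average $\bar A$ of the $A_\omega$ satisfies $G\preceq\bar A\preceq(1+\eta)G$.

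Change basis so that $\bar A=I$, and put $D_\omega=A_\omega-I=\sum_{\omega'}(W-J)_{\omega\omega'}G_{\omega'}$. Then $\operatorname{avg}D_\omega=0$, and
$$\operatorname{avg}\|D_\omega x\|^2\le\lambda^2\operatorname{avg}\|G_\omega x\|^2\le\theta^2\|x\|^2.$$
Now average the identity $A_\omega^{-1}=I-D_\omega+D_\omega A_\omega^{-1}D_\omega$. Since $A_\omega^{-1}\preceq(2/\theta)I$, we get $I\preceq\operatorname{avg}A_\omega^{-1}\preceq(1+2\theta)I$. This proves the second claim. ∎

## 4. Eliminating most vertices of a sparse network

Put $k=\lceil\log^{1/4}n\rceil$. Note that $2^{-\Omega(k)}$ is smaller than every fixed power of $\eta$.

**Lemma 8.** *Let $H$ be a network with $\tilde O(n)$ edges and at most $N$ vertices, where $n/\log^4n\le N=O(n)$. A fast computation finds a set $S$ of $O(N/\sqrt k)$ vertices containing the ground.*

*Let $F$ be the complement of $S$, let $K=\operatorname{Sc}(H,S)$, and let $Y$ be $(H_{FF})^{-1}$ padded with zeros. The computation also produces:*

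- *(a) a matrix $P$ with $O(n)$ nonzero entries such that $(Pz)_S=z$ for all $z$, and $P^THP\preceq\tilde O(1)K$;*
- *(b) a small family of matrices $Y_i$, each a product of $O(1)$ matrices with $\tilde O(n)$ nonzero entries, such that $|Y_i|_H=\tilde O(1)$, their average $\tilde Y$ is symmetric, and $|\tilde Y-Y|_H\le2^{-\Omega(k)}$;*
- *(c) a network $\tilde K\approx_\eta K$ on $S$ with $n^{1+o(1)}$ edges.*

*Proof.*

**Step 1: Collect neighbourhoods.** Choose $D=\tilde O(1)$ so that at most $N/k$ vertices have more than $D$ neighbours. Let $S_0$ consist of these vertices and the ground.

The *ball* of $u\notin S_0$ consists of the vertices within distance $k^2$ of $u$ in $H-S_0$, together with all their incident edges in $H$. It has size $D^{O(k^2)}=n^{o(1)}$.

Split the edges of $H-S_0$ into $\tilde O(1)$ chunks of at most $n/k^2$ edges. There are $n^{o(1)}$ tuples of $k^2$ chunks. For each tuple, a job lists all pairs of vertices at distance at most $k^2$ in the union of its chunks. The list has length at most $n^{1+o(1)}$, so we run $n^{o(1)}$ copies of the job, each outputting $O(n)$ pairs.

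Every path of length at most $k^2$ lies in the union of some tuple. Hence all balls can be collected by a fast computation.

**Step 2: Choose $S$.** Use (F4) with a prime $q$ satisfying $k\log N\le q=\tilde O(1)$ to select each vertex with probability $\pi\in[k^{-1/2},2k^{-1/2}]$. In a fixed set of $k$ vertices, the number selected has mean $k\pi$ and variance at most $2k\pi$. By Chebyshev's inequality, the set is missed with probability at most $2/\sqrt k$.

Let $S'$ consist of $S_0$ and the selected vertices. Order the edges by weight, breaking ties in a fixed way. Call $u\notin S'$ *bad* if either of the following holds.

- With probability greater than $1/2$, the weighted random walk from $u$ visits $k$ distinct vertices before hitting $S'$.
- Prim's maximum spanning tree algorithm, started at $u$, collects $k$ vertices before reaching $S'$.

Both conditions can be decided from the ball of $u$. Apply the bound above to the first $k$ distinct vertices of the walk and use Markov's inequality. This shows that the first condition holds for at most a $4/\sqrt k$ fraction of seeds. The second holds for at most a $2/\sqrt k$ fraction.

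Let $S_1$ consist of $S'$ and the bad vertices. Trying all seeds, we find one with $|S_1|=O(N/\sqrt k)$.

Let $T_1$ be the maximum spanning tree of $H/S_1$, rooted at the contracted vertex. For $u\notin S_1$, run Prim's algorithm from $u$ until it reaches $S_1$. This run uses only the ball of $u$. By the cut property, its edges lie in $T_1$, so it determines the parent edge of $u$.

Send $T_1$ to one job. Starting from $S_1$, the job repeatedly adds a deepest vertex whose remaining subtree has more than $k$ vertices, and removes that subtree from consideration. This adds at most $N/k$ vertices. The resulting set is $S$, and every component of $T_1-S$ has at most $k$ vertices.

By the cycle property, the maximum spanning tree $T$ of $H/S$ uses only edges of $T_1$. The same job therefore computes $T$.

**Step 3: Prove (a).** For $u\in F$, let $uu^\uparrow$ be the edge of $H$ that is its parent edge in $T$. Let $c_u$ be the weight of this edge, rounded down to a power of two, and put $\Lambda=\operatorname{diag}(c_u)$. For $x$ vanishing on $S$, define $(\nabla x)_u=x_u-x_{u^\uparrow}$. The $F\times F$ matrix $\nabla^{-1}$ sums along paths to $S$, so it has at most $k$ nonzero entries per row.

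Consider an edge $e$ with an endpoint in $F$. Its path in $T$ has at most $2k$ edges, all of weight at least $w_e$. These are parent edges of vertices in the components of $T-S$ that meet $e$. Each tree edge is thus used by at most $kD$ edges $e$. By Cauchy–Schwarz,
$$H(x)\le4k^2D\sum_{u\in F}c_u(\nabla x)_u^2\qquad\text{whenever }x_S=0. \tag{5}$$

Let $Pz$ give each vertex the value of $z$ at the first vertex of $S$ reached by following parent edges. Let $x$ be the extension of $z$ with $H(x)=K(z)$. Then $x-Pz$ vanishes on $S$, and $\nabla(x-Pz)_u=x_u-x_{u^\uparrow}$. By (5), $H(x-Pz)\le4k^2D\,H(x)$. Hence $H(Pz)\le\tilde O(1)K(z)$.

**Step 4: Bound electrical flows.** Let $N_u$ be the number of distinct vertices visited by the walk from $u$ before it hits $S$. For $u\in S$, this is zero. No vertex of $F$ is bad, so the strong Markov property gives
$$\Pr[N_u\ge jk]\le2^{-j}\quad(j=1,2,\dots),\qquad \mathbb E N_u\le2k. \tag{6}$$

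Write $Y_u$ for row $u$ of $Y$. Its entry $Y_{uv}$ is $1/d_v$ times the expected number of visits to $v$ by this walk. Put $\operatorname{TV}(x)=\sum_{vv'}w_{vv'}|x_v-x_{v'}|$, summed over the edges of $H$. We claim that
$$\operatorname{TV}(Y_u)\le4k. \tag{7}$$

Fix $v\in F$, and let $h_v$ be the probability that the walk visits $v$. Splitting the walk at its first visit gives $Y_u=y+h_vY_v$, where $y\ge0$ counts earlier visits and $y_v=0$. We have
$$\sum_{v'}w_{vv'}|y_{v'}-y_v|=\sum_{v'}w_{vv'}y_{v'}\le h_v,$$
because the middle sum is the probability that the first visit to $v$ occurs at a positive time.

By the maximum principle, $Y_v$ is largest at $v$. Hence $\sum_{v'}w_{vv'}|Y_{vv}-Y_{vv'}|=(HY_v)_v=1$. The edges at $v$ thus contribute at most $2h_v$ to $\operatorname{TV}(Y_u)$. Since $\sum_vh_v=\mathbb EN_u$, (7) follows.

**Step 5: Prove (b).** For $u,v\in F$,
$$Y_{uv}=\sum_{u=v_0,v_1,\dots,v_l=v}\frac{w_{v_0v_1}\cdots w_{v_{l-1}v_l}}{d_{v_0}\cdots d_{v_l}},$$
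where the sum is over all walks in $F$. Define $\tilde Y$ by keeping only the walks with at most $k^2$ distinct vertices. This matrix is symmetric. Its row $u$ has $n^{o(1)}$ nonzero entries and is determined by the ball of $u$ and the set $S$.

Restart the walk from $u$ when it reaches its $(k^2+1)$-st distinct vertex. This expresses $Y_u-\tilde Y_u$ as a nonnegative combination of rows of $Y$, with total coefficient $\Pr[N_u>k^2]$. By (6) and (7),
$$\operatorname{TV}(Y_u-\tilde Y_u)\le4k2^{-k}. \tag{8}$$

For a matrix $B$ supported on $F\times F$, put $\tau(B)=\Lambda\nabla B\nabla^T\Lambda$. Row $u$ of $\tau(B)$ has absolute sum at most
$$c_u\big(\operatorname{TV}(B_u)+\operatorname{TV}(B_{u^\uparrow})\big).$$
Suppose that, for every $u$, both row $u$ and column $u$ of $\tau(B)$ have absolute sum at most $\alpha c_u$. The Schur test then gives $\|\Lambda^{-1/2}\tau(B)\Lambda^{-1/2}\|\le\alpha$. By (5),
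$$|B|_H\le4k^2D\alpha. \tag{9}$$

Since $Y-\tilde Y$ is symmetric, (8) and (9) give $|Y-\tilde Y|_H\le2^{-\Omega(k)}$. By (7) and (8), row $u$ and column $u$ of $\tau(\tilde Y)$ have absolute sum $O(kc_u)$.

The algorithm rounds the entries of $\tilde Y$ down to tame numbers. The eigenvalues of $H$ and $K$ lie between $n^{-O(1)}$ and $n^{O(1)}$. So, with enough digits, rounding changes the estimates here and in Step 6 by at most $1/n$.

Apply Lemma 3 to the absolute values of the nonzero entries of $\tau(\tilde Y)$, with rows and columns as buckets, and restore the signs. We obtain matrices $\Theta_i$ with average $\tau(\tilde Y)$. Each has $O(n)$ nonzero entries, and its row and column $u$ have absolute sum $O(kc_u)$. Set
$$Y_i=\nabla^{-1}\Lambda^{-1}\Theta_i\Lambda^{-1}\nabla^{-T}.$$
These matrices have average $\tilde Y$, and (9) gives $|Y_i|_H=\tilde O(1)$.

**Step 6: Prove (c).** In $K$, distinct vertices $a,a'\in S$ are joined with weight
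$$w_{aa'}+\sum_{u,v\in F}w_{au}Y_{uv}w_{va'}.$$
Define $\tilde K$ by using $\tilde Y$ instead. It has $n^{1+o(1)}$ edges and is obtained by a fast computation.

Consider directed walks $\gamma=(v_0,\dots,v_l)$ with both ends in $S$ and interior in $F$. Let $\rho(\gamma)$ be the number of distinct interior vertices, and put
$$\mu(\gamma)=\frac{\prod_{0\le i<l}w_{v_iv_{i+1}}}{\prod_{0<i<l}d_{v_i}}.$$
Let $x$ be the extension of $z$ with $H(x)=K(z)$. Cauchy–Schwarz along the loop-erasure of each walk gives
$$0\le(K-\tilde K)(z)=\frac12\sum_{\rho(\gamma)>k^2}\mu(\gamma)(x_{v_0}-x_{v_l})^2
\le\frac12\sum_{\rho(\gamma)>k^2}\mu(\gamma)(\rho(\gamma)+1)\sum_{i<l}(x_{v_i}-x_{v_{i+1}})^2.$$

A walk with a marked step $(u,v)$ is a pair of walks to $S$, one from $u$ and one from $v$. Its weight $\mu(\gamma)$ is $w_{uv}$ times the product of their probabilities. Taking $N_u$ and $N_v$ independent, the last expression is therefore at most
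$$\sum_{uv}w_{uv}(x_u-x_v)^2\;\mathbb E\big[(N_u+N_v+1)\mathbf 1_{N_u+N_v>k^2}\big].$$
By (6), this is at most $2^{-\Omega(k)}K(z)$. ∎

## 5. An approximate inverse made of small factors

An *atom* is a tame matrix with $O(n/\log n)$ nonzero entries, or the inverse of a positive definite matrix of this kind. In either case it is described by $O(n/\log n)$ words.

A matrix is *short* if it is given as a sum of $\tilde O(1)$ products, each of $O(1)$ atoms. Every tame matrix with $\tilde O(n)$ nonzero entries is short. Sums and products of $O(1)$ short matrices are short.

An *inverse family* for a network $G$ is a small family of short matrices $Z_j$ such that $|Z_j|_G=\tilde O(1)$, and whose average $Z$ is symmetric and satisfies $Z\approx_{O(\eta)}G^{-1}$.

**Proposition 9.** *Given a network $G$ with $n^{1+O(\delta)}$ edges, a fast computation produces an inverse family for $G$.*

*Proof.* We recurse on an upper bound $N\ge n/\log^4n$ for the number of vertices.

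Lemma 7 produces networks $H_\omega$ with at most $2N$ vertices and $\tilde O(n)$ edges. Given an inverse family for each of them, restrict all members to $V\times V$. The two conclusions of Lemma 7 show that these restrictions together form an inverse family for $G$. So it suffices to treat a single $H=H_\omega$.

*Base case: $N=n/\log^4n$.* Lemma 2 with $\xi=\eta$ reduces any bound $m\ge n$ on the number of edges to $O(m/\log^2n)$. After $O(1)$ applications we have $H'\approx_{O(\eta)}H$ with $O(n/\log^2n)$ edges. The single atom $(H')^{-1}$ is an inverse family.

*Recursive case.* Apply Lemma 8. The network $\tilde K$ has at most $\max\{N/\log^{1/9}n,\ n/\log^4n\}$ vertices. Recursively compute an inverse family $Z'_l$ for it, with average $Z'$. This is also an inverse family for $K$.

The map $\Phi=(I-YH)P$ is harmonic extension from $S$, because $(\Phi z)_S=z$ and $(H\Phi z)_F=0$. Block inversion gives
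$$H^{-1}=Y+\Phi K^{-1}\Phi^T. \tag{10}$$
For all triples $(i,j,l)$, define the short matrix
$$Z_{ijl}=Y_i+(I-Y_iH)\,PZ'_lP^T\,(I-HY_j).$$
Lemma 8(a) gives $|PZ'_lP^T|_H=\tilde O(1)$. Together with Lemma 8(b), this gives $|Z_{ijl}|_H=\tilde O(1)$.

The average of the family is the symmetric matrix
$$\tilde Y+(I-\tilde YH)PZ'P^T(I-H\tilde Y).$$
Replacing $\tilde Y$ by $Y$ changes it by $\tilde O(1)2^{-\Omega(k)}=o(\eta)$ in the norm $|\cdot|_H$. The result is $Y+\Phi Z'\Phi^T$, which is $\approx_{O(\eta)}H^{-1}$ by (10).

Since initially $N=O(n)$, there are at most 37 recursive levels. The errors therefore add up to $O(\eta)$, the families stay small, and their members stay short. ∎

## 6. Polynomial precision in constant rounds

**Theorem 10.** *Let $G$ be a tame network with $O(n)$ vertices and $O(n^2)$ edges, stored with $O(n)$ edges per node. Let $b$ be a tame vector known to all nodes. For every constant $p$, all nodes can learn $G^{-1}b$ to within Euclidean distance $n^{-p}$ in $O(1)$ deterministic rounds.*

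*Proof.*

**Setup.** Apply Lemma 2 repeatedly with $\xi=n^{-\delta/8}$. Each application replaces the ratio $m/n$ by $O(n^{\delta/4}\sqrt{m/n})$. After $O(\log(1/\delta))$ applications we have a network $A\approx_{O(\xi)}G$ with at most $n^{1+\delta}$ edges. In this proof, operators on vertex vectors are measured in the operator norm induced by $\|\cdot\|_A$.

Proposition 6(a) writes $A=\operatorname{avg}_iA_i$. Proposition 9 gives an inverse family $Z_j$ for $A$, with average $Z$. Let $\Omega$ be the small set of pairs $\omega=(i,j)$, and put
$$E_\omega=I-Z_jA_i,\qquad E=\operatorname{avg}_\omega E_\omega=I-ZA.$$
Each $E_\omega$ is short and has norm at most some $\kappa=\tilde O(1)$, with $\kappa\ge1$. Also $\|E\|=O(\eta)$.

Put $t=\lfloor c\log n/\log\log n\rfloor$, for a constant $c>0$ chosen below. The Neumann series for $(I-E)^{-1}$, truncated at degree $t$, has error $n^{-c+o(1)}$. Expanding it directly would give about $|\Omega|^t$ products. We approximate it with far fewer.

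**A sparse expansion.** Take $W$ on $\Omega$ from (F3), with $\lambda=\eta/(8\kappa)$. It has at most $r=\tilde O(1)$ nonzero entries per row. Define
$$D_0=W,\qquad D_a=W^{a+1}-W^a\quad(a\ge1).$$
Then $\sum_{a\ge0}D_a=J$ and $\|D_a\|\le(2\lambda)^a$. Each row of $D_a$ has at most $2r^{a+1}$ nonzero entries.

For $l\ge1$ and a tuple $\mathbf a=(a_1,\dots,a_{l-1})$ of nonnegative integers with sum $|\mathbf a|$, define
$$E_{l,\mathbf a}=\frac1{|\Omega|}\sum_{\omega_1,\dots,\omega_l}\ \prod_{h=1}^{l-1}D_{a_h}(\omega_h,\omega_{h+1})\ E_{\omega_1}\cdots E_{\omega_l}.$$
Since $\sum_aD_a=J$, we have $E^l=\sum_{\mathbf a}E_{l,\mathbf a}$.

Let $\mathcal E$ be the block-diagonal operator with blocks $E_\omega$, and let $\iota$ be the isometry $x\mapsto|\Omega|^{-1/2}\mathbf 1\otimes x$. Then
$$E_{l,\mathbf a}=\iota^*\,\mathcal E(D_{a_1}\otimes I)\mathcal E\cdots(D_{a_{l-1}}\otimes I)\mathcal E\,\iota.$$
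Hence $\|E_{l,\mathbf a}\|\le\kappa^l(2\lambda)^{|\mathbf a|}$.

Fix $l\le t$. At most $2^{s+t}$ tuples have $|\mathbf a|=s$. So the terms with $|\mathbf a|>t$ have total norm at most
$$(2\kappa)^t\sum_{s>t}(4\lambda)^s\le(8\kappa\lambda)^t=\eta^t.$$
It follows that
$$Q=I+\sum_{l=1}^t\ \sum_{|\mathbf a|\le t}E_{l,\mathbf a}$$
satisfies $\|Q-(I-E)^{-1}\|\le n^{-c/2}$. Since $ZA=I-E$ and $A\approx_{O(\xi)}G$, we obtain
$$\|I-QZG\|\le n^{-\Omega(1)}. \tag{11}$$

**Applying $QZ$.** There are $2^{O(t)}$ pairs $(l,\mathbf a)$ in $Q$. Each contributes at most $|\Omega|\,2^tr^{2t}$ sequences $(\omega_1,\dots,\omega_l)$ with nonzero coefficient. Expand every $E_\omega$, and also $Z$, into products of atoms.

This writes $QZ$ as a linear combination of $n^{O(\delta)}(\log n)^{O(t)}$ products, each of $O(t)$ atoms. Choose $c$ so that the factor $(\log n)^{O(t)}$ is at most $n^\delta$. The number of products is then small, and in particular at most $n$.

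Each product is described by $O(tn/\log n)=O(n)$ words. Send it to its own node, which computes the coefficient locally. Given a common vector $v$ of norm at most $n^{O(1)}$, each of these nodes applies its product to $v$ exactly. The total $QZv$ has norm at most $n^{O(1)}$. By (Sum), all nodes learn it to any prescribed inverse-polynomial accuracy in $O(1)$ rounds.

**Refinement.** Starting from $x=0$, repeat
$$x\leftarrow x+QZ(b-Gx),$$
computing $Gx$ by (Sum). By (11), each repetition multiplies the error in $\|\cdot\|_A$ by $n^{-\Omega(1)}$. It also adds a rounding error, which can be made smaller than any fixed inverse polynomial. The eigenvalues of $A$ lie between $n^{-O(1)}$ and $n^{O(1)}$, so $O(1)$ repetitions suffice. ∎

## 7. Proof of Theorem 1

We now return to the input graph, with real weights in $[1,U]$. We change to coordinates in which the system has polynomial condition number, and approximate its inverse using tame networks.

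**Tree coordinates.** Give an edge $e$ the *level* $\ell(e)=\lfloor\log_{n^2}w_e\rfloor$. There are $O(1+\log U/\log n)$ levels. For each level, compute a spanning forest of its edges in $O(1)$ deterministic rounds [Now21], and make the forest known to all nodes.

From these forests, all nodes build the same spanning forest $T$ of the input graph by Kruskal's algorithm, taking higher levels first. Every edge on the $T$-path between the endpoints of an edge $e$ then has level at least $\ell(e)$.

Root each tree. For $y\in\mathbb R^T$, let $x=Ry$ vanish at the roots and satisfy $x_u-x_{u^\uparrow}=n^{-\ell(f)}y_f$ on every parent edge $f=uu^\uparrow$. The system becomes $\hat Ay=\hat b$, where
$$\hat b=R^Tb,\qquad \hat A=R^TLR=\sum_ea_ea_e^T.$$
Here $a_e(f)=\pm\sqrt{w_e}\,n^{-\ell(f)}$ if $f$ lies on the path of $e$, and $a_e(f)=0$ otherwise. Thus
$$|a_e(f)|\le n^{1-|\ell(f)-\ell(e)|},\qquad I\preceq\hat A\preceq n^5I. \tag{12}$$
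The lower bound on $\hat A$ comes from the tree edges.

**Windows.** *Window $i$* consists of the edges with level in $[i-6,i+6]$. Form $G_i$ by contracting all edges above the window and deleting all edges below it. The tree edges in the window form a spanning forest of $G_i$.

In the coordinates of that forest, the Laplacian of $G_i$ is a positive definite matrix $\hat A_i$. It is the sum of $a_ea_e^T$ over $e$ in the window, restricted to the coordinates in the window.

Let $\chi_f$ be the signed incidence vector of $f$ in $G_i$. Then
$$(\hat A_i^{-1})_{ff'}=n^{\ell(f)+\ell(f')}\,\chi_f^TG_i^\dagger\chi_{f'}.$$
A unit electrical flow sends at most one unit through any edge. By symmetry, $|\chi_f^TG_i^\dagger\chi_{f'}|\le\min\{1/w_f,1/w_{f'}\}$. Therefore
$$|(\hat A_i^{-1})_{ff'}|\le n^{-|\ell(f)-\ell(f')|}. \tag{13}$$

Define $\hat Z$ by taking its column $f$ to be column $f$ of $\hat A_{\ell(f)}^{-1}$, padded with zeros. We claim that
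$$\|I-\hat A\hat Z\|\le1/n. \tag{14}$$

Let $y$ be column $f$ of $\hat Z$, and put $i=\ell(f)$. By (12) and (13), $|a_e^Ty|\le n^{2-|\ell(e)-i|}$ for every $e$.

Column $f$ of $\hat A\hat Z-I$ is $(\hat A-\hat A_i)y$, with $\hat A_i$ padded by zeros. Its entry $f'$ is the sum of $a_e(f')\,a_e^Ty$ over those $e$ for which $e$ or $f'$ lies outside window $i$. For such $e$,
$$|\ell(f')-\ell(e)|+|\ell(e)-i|\ge7.$$
Each term therefore has magnitude at most $n^{-4}$, and each entry has magnitude at most $n^{-2}$. This proves (14).

**Applying $\hat Z$.** Let $r$ be a common vector with $\|r\|_2\le2$, and let $r^{(i)}$ be its restriction to level $i$. Then $\hat Zr=\sum_i\hat A_i^{-1}r^{(i)}$.

Divide the weights of $G_i$ by $n^{2i}$, so that they lie in $[n^{-12},n^{14}]$. Ground one vertex in each component of each $G_i$, and identify all the grounds. Every edge belongs to at most 13 windows. The result is therefore a single network with $O(n)$ vertices and $O(n^2)$ edges.

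After this rescaling, the maps between tree coordinates and vertex coordinates have entries of magnitude at most $n^6$, and all nodes know them. All eigenvalues involved lie between $n^{-O(1)}$ and $n^{O(1)}$. We may thus round the weights and the right-hand side to tame numbers and apply Theorem 10. This gives $\hat Zr$ to within $n^{-7}$ in $O(1)$ rounds, with a constant independent of $U$ and $\epsilon$.

**Iteration.** All nodes maintain a common vector $y$ and a bound $\beta\ge\|\hat b-\hat Ay\|_2$. Initially $y=0$ and $\beta=n^2U$.

Node $v$ knows $(b-LRy)_v$ exactly. It therefore knows its own contribution to the scaled residual
$$\beta^{-1}(\hat b-\hat Ay)=\beta^{-1}R^T(b-LRy).$$
Using (Sum), the nodes compute a vector $r$ within $n^{-2}$ of this residual. They then compute $\tilde y$ within $n^{-7}$ of $\hat Zr$, and set $y\leftarrow y+\beta\tilde y$. By (12) and (14), the new residual has norm at most $2\beta/n$. They set $\beta\leftarrow2\beta/n$.

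Each iteration takes $O(1)$ rounds. Since $b\in\operatorname{range}(L)$,
$$\|Ry-L^\dagger b\|_L=\|\hat b-\hat Ay\|_{\hat A^{-1}}\le\beta,\qquad
\|L^\dagger b\|_L^2\ge\frac{\|b\|_2^2}{\|L\|}\ge\frac1{2nU}.$$
So $Ry$ is an $\epsilon$-solution once $\beta\le\epsilon/\sqrt{2nU}$. This takes $O(1+\log(U/\epsilon)/\log n)$ iterations. ∎

*Remark.* For an integer vector $b$ with $\|b\|_\infty\le U$, the assumption $b\in\operatorname{range}(L)$ can be dropped. Once $T$ is known, the nodes subtract the mean of $b$ on each component exactly, in $O(1+\log U/\log n)$ rounds. The result is zero or has an entry of magnitude at least $1/n$. After scaling by $n$, Theorem 1 applies with $2nU$ in place of $U$.

## 8. A matching lower bound

**Proposition 11.** *Let $\epsilon\le n^{-2}$. Any algorithm in which every node outputs an $\epsilon$-solution with constant probability needs $\Omega(\log(1/\epsilon)/\log n)$ rounds, even for $U=2$.*

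*Proof.* Take a star with unit weights and centre $o$. Give each leaf a value $b_v\in[\frac1{n-1},\frac2{n-1}]$, and let $b_o$ be minus their sum. The exact solution satisfies $x_v-x_o=b_v$ and has $L$-norm at most 2. An $\epsilon$-solution therefore determines every leaf value to within $2\epsilon$.

Fix the value at one leaf. Choose the others uniformly and independently from a grid of spacing $5\epsilon$. The fixed leaf must identify one of at least $(5\epsilon n)^{-(n-2)}$ equally likely inputs with constant probability. It receives $O(n\log n)$ bits per round, and the bound follows. ∎
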